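# The exact trade-off for sorting under partial information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hoog and Rutschmann showed that, after $O(n^{1+1/c})$ preprocessing of a poset $P$ given by an oracle, an unknown linear extension can be sorted with $O(c\log e(P))$ comparisons. They also showed that $\frac{c}{73}\log e(P)$ comparisons are necessary. We prove that the true coefficient is $c+o(1)$, and attain it deterministically within the same time bounds. We also determine the randomized trade-off to second order, down to budgets of order $n\log n$: with $nw$ oracle queries, the optimal coefficient is $\log n/(\log w+\log\log w\pm O(1))$. One ingredient is a deterministic almost-linear-time algorithm attaining Fredman's bound of $\log e(P)+O(n)$ comparisons.

## 1. Introduction

Let $P=(X,\prec)$ be a poset on $n$ elements, and let $L$ be an unknown linear extension of $P$. A *probe* asks whether $x\prec y$. A *comparison* asks whether $x<_L y$.

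An algorithm first preprocesses $P$ using probes, and then sorts $X$ using comparisons. As in [HR], it outputs a pointer to a sorted linked list, so sorting may take sublinear time. We use the word RAM, and logarithms are binary. With $e(P)$ the number of linear extensions, put
$$\ell=\log e(P),\qquad k=n-(\text{size of a longest chain of }P).$$
Sorting needs $\ell$ comparisons in the worst case, and $k\le\min(n,\ell)$ by Lemma 5.

### Previous results

When $P$ is fully known, Fredman [Fre] achieved $\ell+2n$ comparisons and Kahn and Saks [KS] achieved $O(\ell)$, both with exponential computation. Kahn and Kim [KK] achieved $O(\ell)$ in polynomial time. Cardinal et al. [CFJJM] achieved $(1+\varepsilon)\ell+O_\varepsilon(n)$ in $O(n^{2.5})$ time.

When $P$ is given by a DAG with $m$ arcs, $O(\ell)$ comparisons and $O(n+m+\ell)$ time suffice [HHIRTT, HRR]. Rutschmann [Rut] recently obtained $O(m)$ preprocessing time and $O(\ell)$ sorting time.

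In the probe model, the best known result is that of van der Hoog and Rutschmann [HR]. For constant $c\ge1$, they preprocess in $O(n^{1+1/c})$ time and sort with $O(c\ell)$ comparisons and time. For $c\ge3$, they show that $\frac1{48}n^{1+1/c}$ probes and $\frac c{73}\ell$ comparisons do not suffice.

### New results

Throughout, $c_0$ and $\kappa$ are sufficiently large absolute constants.

**Theorem 1 (sharp constant).** Fix $c\ge1$. A deterministic algorithm preprocesses $P$ in $O(n^{1+1/c})$ time and then sorts in $O(c\ell)$ time with at most
$$(c+o(1))\,\ell+O(k)$$
comparisons. If $c\ge c_0$, the term $O(k)$ can be omitted. The $o(1)$ is uniform in $P$, and the constant in $O(k)$ is absolute.

**Theorem 2 (Fredman's bound, efficiently).** Suppose $P$ is given by a DAG with $m$ arcs. A deterministic algorithm preprocesses it in $(n+m)^{1+o(1)}$ time and then sorts in $O(\ell)$ time with at most $\ell+O(k)$ comparisons.

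This bound implies both $\ell+O(n)$ and $O(\ell)$. To my knowledge, no deterministic polynomial-time algorithm was known even for $\ell+O(n)$.

**Theorem 3 (smaller budgets).** Let $\kappa\log n\le w\le n^{1/c_0}$. With at most $nw$ probes and $O(nw)$ preprocessing time, one can sort with at most $\rho\ell$ comparisons in $O(\rho\ell)$ time:

(a) deterministically, with $\displaystyle\rho=\frac{\log n}{\log w-\log\log n-O(1)}$;

(b) by an always-correct randomized algorithm, with all bounds in expectation, with $\displaystyle\rho=\frac{\log n}{\log w+\log\log w-O(1)}$.

**Theorem 4 (lower bound).** Let $2\le w\le n$. There is a distribution on inputs, all with $\ell\le n\log\lceil w\log w\rceil$, on which every always-correct algorithm making at most $nw$ expected probes makes at least
$$\bigl(1-O(1/\log w)\bigr)\,n\log n$$
expected comparisons. This holds even if probes and comparisons may be interleaved.

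Thus $O(n^{1+1/c})$ probes cannot guarantee $(c-\varepsilon)\ell+o(n\log n)$ comparisons. (For $c=1$ this is the usual information bound.) So the coefficient in Theorem 1 is optimal for every $c\ge1$.

Let $R(n,w)$ be the best ratio of expected comparisons to $\ell$ that an always-correct algorithm can guarantee with $nw$ expected probes. Theorems 3(b) and 4 give
$$R(n,w)=\frac{\log n}{\log w+\log\log w\pm O(1)}\qquad(\kappa\log n\le w\le n^{1/c_0}).$$
In particular, the optimal ratio for $\kappa n\log n$ probes is $(1+o(1))\log n/\log\log n$.

The lower end of this range is optimal up to $\kappa$. If $P$ is a chain, a finite ratio permits no comparisons, so $\log n!$ probes are needed.

## 2. Tools

For $S\subseteq X$, let $\ell(S)$ and $k(S)$ refer to the induced poset $P[S]$. Since $s^a/a!\le\exp(s)$, we have
$$\log a!\ \ge\ a\log s-2s\qquad(s>0).\tag{1}$$

**Lemma 5.** If $S_1,\dots,S_j$ are disjoint subsets of $S$, then $\sum_i\ell(S_i)\le\ell(S)$. Also, $k(S)\le\min(k,\ell(S))$.

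*Proof.* The chain polytope of $P[S]$ consists of the nonnegative vectors whose sum on each chain is at most 1. Its volume is $e(P[S])/|S|!$ [Sta].

We may assume that the $S_i$ partition $S$. Stack the posets $P[S_i]$ on top of one another to obtain a poset $Q$. Every chain of $P[S]$ is a chain of $Q$. Hence $\prod_i e(P[S_i])=e(Q)\le e(P[S])$.

Next, partition $S$ by height into antichains of sizes $a_i$. Then $\ell(S)\ge\sum\log a_i!\ge\sum(a_i-1)=k(S)$. Restricting a longest chain of $P$ to $S$ gives $k(S)\le k$. ∎

**Minimum-cost flow.** An integral minimum-cost flow in a network with $m$ arcs and polynomially bounded integer data can be found deterministically in $m^{1+o(1)}$ time [BCK+].

This also yields distances from a root that reaches every node, in a graph without negative cycles. Send one unit from the root to every other node, with ample capacities. An optimal flow uses only arcs on shortest paths, so a traversal of its support gives the distances.

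We also need binary search between two given list elements, with leading constant 1.

**Lemma 6.** After $O(n)$ preprocessing, a sorted list that never exceeds $n+2$ elements supports:

- insertion at a given position, with the first $j$ insertions taking $O(j)$ total time;
- locating a new element known to lie between two given list elements at distance $d$, with $\log d+O(1)$ comparisons and $O(1+\log d)$ time.

*Proof.* A packed-memory array [IKR, BDF] stores up to $q$ items in order, with $O(1)$ empty cells between consecutive items. After a linear-time build at uniform low density, any $j$ insertions take $O(j\log^2q)$ time.

Put $\beta_1=\lceil(\log\log n)^2\rceil$ and $\beta_2=\lceil\log^2n\rceil$. Divide the list into blocks of $\beta_1$ to $2\beta_1$ elements. Group these into superblocks of $\beta_2$ to $2\beta_2$ blocks. A sole block or superblock may be smaller. Halve a block when it reaches size $3\beta_1$, and a superblock when it reaches size $3\beta_2$.

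Store the superblocks in one packed-memory array, and the blocks of each superblock in another, with back pointers. A block stores its elements in arrival order, and stores their sorted permutation in $o(\log n)$ bits. Precomputed tables then give rank, selection and insertion within a block in constant time.

A block split costs $O(\beta_1+\log^2\beta_2)=O(\beta_1)$, and a superblock split costs $O(\beta_2)$. This proves the insertion bound.

A search range consists of at most five pieces: two parts of blocks, two runs of whole blocks within a superblock, and one run of whole superblocks. Four comparisons select the piece. In a run of $q$ whole superblocks, three successive binary searches use
$$\log q+\log\beta_2+\log\beta_1+O(1)\le\log d+O(1)$$
comparisons, because $d\ge q\beta_1\beta_2$. The other pieces are handled in the same way with fewer searches. Each step takes constant time. ∎

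## 3. Proof of Theorem 2

The algorithm is binary insertion sort. Preprocessing chooses an insertion order and $O(k)$ relations of $P$ that restrict the searches. We may assume $k\ge1$. Fix a longest chain $C$, and let $Z=X\setminus C$, so $|Z|=k$.

### 3.1 An entropy bound with error $O(k)$

We use the entropy and interval representation of [KK, CFJJM], with an error term proportional to $k$.

**Lemma 7.** There is a random chain whose marginals $\mu_x$ satisfy
$$\mu_x\ge\frac1n,\qquad\sum_x(1-\mu_x)\le2k,\qquad\sum_x\log\frac1{\mu_x}\le\ell+5k.$$

*Proof.* Maximize $\sum_x\ln\mu_x$ over all distributions on chains, and put $v_x=1/\mu_x\ge1$. The derivative towards any chain $K$ is nonpositive, so
$$\sum_{x\in K}v_x\le n.\tag{2}$$
Singleton chains give the first claim. Since $\mu_x\ge2-v_x$, we have $\sum_{x\in C}\mu_x\ge n-2k$, which gives the second.

Let $\sigma_x$ be the largest $v$-weight of a chain strictly below $x$. The intervals $(\sigma_x,\sigma_x+v_x)$ lie in $(0,n)$. If $x\prec y$, the interval of $x$ precedes that of $y$.

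Place each element of $C$ at the midpoint of its interval. Place each element of $Z$ independently and uniformly in its interval. Almost surely, the resulting order is a linear extension.

The points of $C$ divide $(0,n)$ into gaps. Inner gaps have length at least 1, and the two outer gaps have length at least $1/2$. These lower bounds sum to $n-k$. Hence any collection of at most $k$ gaps has total length at most $2k$.

A linear extension specifies which $t_g$ elements of $Z$ fall in each gap $g$, and their order. Its probability is therefore at most
$$\prod_{x\in Z}\frac1{v_x}\prod_{g:\,t_g>0}\frac{|g|^{t_g}}{t_g!}\le\exp(2k)\prod_{x\in Z}\frac1{v_x}.$$
Thus $\prod_{x\in Z}v_x\le\exp(2k)\,e(P)$. By (2), also $\prod_{x\in C}v_x\le\exp\bigl(\sum_{x\in C}(v_x-1)\bigr)\le\exp(k)$. The third claim follows from $3/\ln2<5$. ∎

### 3.2 Computing a flow

Add sentinels $\bot$ below and $\top$ above all elements. A *flow on* $V\subseteq X$ is a unit $\bot$–$\top$ flow on the pairs $x\prec y$ of $V\cup\{\bot,\top\}$. It decomposes into a random path, which visits $x$ with probability equal to the throughput $\lambda_x$.

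**Lemma 8.** In $(n+m)^{1+o(1)}$ time we can compute a flow on $X$ with $\sum_x\log(1/\lambda_x)\le\ell+9k$.

*Proof.* Add arcs from $\bot$ to every vertex of the DAG, and from every vertex to $\top$. Let $N=2^{\lceil\log n\rceil}$. On $[1/N,1]$, let $\varphi$ interpolate $\log(1/t)$ linearly between consecutive powers of two. Then $\varphi$ is convex and decreasing, and
$$\log(1/t)\le\varphi(t)\le\log(1/t)+2(1-t).$$
Indeed, $\varphi(t)=2(1-t)$ for $t\ge1/2$, and elsewhere the interpolation error is at most 1.

Minimize $\sum_x\varphi(\lambda_x)$ over unit flows in the DAG with all $\lambda_x\ge1/N$. Extend each chain in Lemma 7 to a $\bot$–$\top$ path. This only increases the marginals, so the optimum is at most $\ell+5k+4k$.

After scaling by $N$, this is an integer minimum-cost flow problem. Split each vertex in two and force one unit between the halves. For $0\le j<\log N$, add a parallel arc between them with capacity $2^j$ and cost $-N/2^j$. All other arcs have capacity $N$ and cost zero. The network has $O(m+n\log n)$ arcs. ∎

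Represent a flow by the bipartite graph with an edge $x^+y^-$ for each pair $(x,y)$ carrying flow. Call the flow *sparse* if this graph is a forest.

Any flow can be made sparse without changing its throughputs. Insert its edges one at a time into a forest. Whenever a cycle appears, alternately increase and decrease its edge values until one vanishes, and remove that edge. This is the usual network-simplex pivot, which takes $O(\log n)$ amortized time with dynamic trees [ST, GGT].

### 3.3 Choosing the insertion order

We remove independent sets in rounds, as in Kirkpatrick's hierarchy [Kir]. Start with $Z_0=Z$. At the start of round $i$, we have a sparse flow $f_i$ on $V_i=C\cup Z_i$ with the original throughputs $\lambda_x$.

By sparsity, any $j\ge1$ elements span fewer than $2j$ flow-carrying pairs. So the graph of these pairs on $Z_i$ is 3-degenerate, and can be 4-coloured in linear time. Let $I_i$ be a largest colour class, and put $Z_{i+1}=Z_i\setminus I_i$. Then $|Z_i|\le(3/4)^ik$.

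For each $x\in I_i$, record:

- as *lower anchors*, its $f_i$-in-neighbours in $Z_i$, and its highest in-neighbour in $C\cup\{\bot\}$, if any;
- as *upper anchors*, its $f_i$-out-neighbours in $Z_i$, and its lowest out-neighbour in $C\cup\{\top\}$, if any.

Both sets are nonempty because $\lambda_x>0$. Both lie in $V_{i+1}\cup\{\bot,\top\}$ because $I_i$ is independent. Round $i$ records at most $4|Z_i|$ anchors, so there are $O(k)$ in total.

Now bypass each $x\in I_i$ by greedily pairing its incoming flow with its outgoing flow. Transitivity makes the new pairs valid, and the number of pairs does not increase. Make the result sparse to obtain $f_{i+1}$. All rounds together take $O(n\log^2n)$ time.

Finally, build the list of Lemma 6 on $\bot,C,\top$.

### 3.4 Sorting

Process the rounds in reverse. For each $x\in I_i$, find its $L$-largest lower anchor $a_x$ and its $L$-smallest upper anchor $b_x$. This costs $O(k)$ comparisons overall. Then search for $x$ between $a_x$ and $b_x$, and insert it.

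Let $d_x-1$ be the number of elements of $V_i\setminus\{x\}$ in the open $L$-interval $(a_x,b_x)$. The search costs at most $\log d_x+O(1)$ comparisons.

We claim that every $y\in V_i$ satisfies
$$\lambda_y+\sum_{x\in I_i\setminus\{y\}:\ y\in(a_x,b_x)}\lambda_x\le1.\tag{3}$$
A path of $f_i$ is increasing in $L$. If it visits $x\in I_i$, its previous vertex is at most $a_x$ and its next vertex is at least $b_x$. So it visits no other element of $(a_x,b_x)$. If it later visits $x'\in I_i$, independence puts another vertex between $x$ and $x'$, and therefore $b_x\le_L a_{x'}$. Hence the path visits at most one of the elements appearing in (3), which proves the claim.

Put $M=\sum_{y\in C}(1-\lambda_y)$, and note that $M\le\sum_{y\in C}\log(1/\lambda_y)$. Summing (3) over $y$ gives
$$\sum_{x\in I_i}\lambda_xd_x\le|I_i|+\sum_{y\in V_i}(1-\lambda_y)\le2k+M.$$
Since $\log u\le u$ for $u>0$, we have $\log(\lambda_xd_x)\le i+1+2^{-i-1}\lambda_xd_x$. Therefore
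$$\sum_{x\in Z}\log(\lambda_xd_x)\le k\sum_{i\ge0}(i+1)(3/4)^i+2k+M=18k+M.$$
By Lemma 8,
$$\sum_{x\in Z}\log d_x\le\sum_{x\in X}\log\frac1{\lambda_x}+18k\le\ell+27k.$$
Sorting thus uses $\ell+O(k)$ comparisons and $O(\ell+k)=O(\ell)$ time. ∎

## 4. Proof of Theorem 1

As in [HR], we set aside antichains of size at least $W$. Their procedure takes $\widetilde O(nW^2)$ time, which loses a factor of two in $\log W$. We make the dependence on $W$ linear, using the idea of Frank's flow proof [Fra] of the Greene–Kleitman theorem.

**Lemma 9.** Let $W\le n$. In $nW\cdot n^{o(1)}$ deterministic time, we can partition $X$ into $A$ and $Y$, where $A$ is a disjoint union of antichains of size at least $W$. We also obtain a DAG with $O(nW)$ arcs that generates $P[Y]$.

*Proof.* Suppose a set $S$ is partitioned into $q$ sorted chains. Joining each element to its lowest successor in each chain gives a DAG generating $P[S]$. A linear scan of each pair of chains finds these arcs in $O(q|S|)$ total time [DKMRV]. It therefore suffices to produce $Y$ as a union of at most $W$ disjoint sorted chains.

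Use divide and conquer, with singleton chains for sets of size at most $W$. After recursing on two halves, the surviving set $S$ consists of at most $2W$ chains. Build its DAG, and form a network with:

- arcs $x^+\to y^-$ for the DAG arcs $(x,y)$, and arcs $\bot\to x^-\to x^+\to\top$ for all $x$, each with cost 0 and capacity $W+1$;
- an additional *unit arc* $x^-\to x^+$ for each $x$, with cost $-1$ and capacity 1.

Compute an integral minimum-cost flow of value $W$, and decompose it into $W$ paths. The residual network has no negative cycle. Let $p$ be minus the distance from a new root joined to every node at cost zero. The shortest-path inequalities give three facts:

1. The potential $p$ is nondecreasing along every arc, since zero-cost arcs are never saturated.
2. It is constant along every zero-cost arc that carries flow.
3. It rises by at least 1 along an empty unit arc, and by at most 1 along a full one.

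Define the disjoint sets $A_j=\{x:p(x^-)<p(x^+)=j\}$. By fact 1, each is an antichain.

If $A_j$ is nonempty, then $p(\bot)<j\le p(\top)$. Each of the $W$ paths therefore has an arc from potential below $j$ to potential at least $j$. By facts 2 and 3, this is the unit arc of an element of $A_j$. Distinct paths use distinct unit arcs, so $|A_j|\ge W$.

Move all the sets $A_j$ to $A$. By fact 3, every remaining element lies on one of the $W$ paths, which gives the required chains. Each of the $O(\log n)$ recursion levels takes $nW\cdot n^{o(1)}$ time. ∎

Apply Lemma 9, and preprocess $Y$ by Theorem 2, leaving room in the list for all of $X$. The total time is at most $nW\psi(n)$ for a fixed function $\psi(n)=n^{o(1)}$. Choose $W=\lceil n^{1/c}/\psi(n)\rceil$. Then preprocessing takes $O(n^{1+1/c})$ time, and $\log W=(1/c-o(1))\log n$.

Sort $Y$, and insert each element of $A$ by binary search. By Lemma 5 and (1), $\ell(A)\ge|A|(\log W-2)$. The number of comparisons is therefore at most
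$$\ell(Y)+O(k(Y))+|A|(\log n+O(1))\le\ell(Y)+O(k(Y))+(c+o(1))\,\ell(A).$$
Since $\ell(Y)+\ell(A)\le\ell$ and $k(Y)\le k$, this is at most $(c+o(1))\ell+O(k)$.

Also $k(Y)\le\ell(Y)$, so the first two terms total at most $c_0\ell(Y)$. This gives $(c+o(1))\ell$ when $c\ge c_0$. The sorting time is $O(\ell(Y)+|A|\log n)=O(c\ell)$. ∎

**Remark.** The additive term is necessary for $c$ near 1. Stack $n/3$ copies of the three-element poset with one relation. Then $\ell=\frac n3\log3$, but deterministic sorting needs $2n/3$ comparisons.

## 5. Proof of Theorem 3

It suffices to use $O(nw)$ probes, since dividing $w$ by a constant changes the denominators by $O(1)$. We may assume that $w$ is large. We use the following result of Rutschmann.

**Fact ([Rut], algorithm UniTopSort).** Given only one linear extension of $P[S]$, a deterministic algorithm sorts $S$ in $O(|S|+\ell(S))$ time.

### 5.1 Common framework

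The treatment of the long chain comes from [HR]. Run mergesort with probes, deleting both heads whenever a merge meets an incomparable pair. In $O(n\log n)$ time this leaves a sorted chain $C$. The deleted set $Z$ is a disjoint union of incomparable pairs, so $z=|Z|\le2\ell$ by Lemma 5. For each element of $Z$, find its last predecessor in $C$ by binary search. Store $C$ both in an array and in the list of Lemma 6.

A sorted set $Y\subseteq Z$ can now be merged into $C$ in $O(|Y|+\ell(C\cup Y))$ time. Process $Y$ in increasing order. For each $y$, start an exponential search at the later of two gaps of $C$: the gap of the previous element, and the gap after the last predecessor of $y$. If the search spans $d_y$ gaps, it costs $O(1+\log d_y)$. Placing each $y$ in any of its $d_y$ gaps, while keeping the order of $Y$, gives a linear extension. Hence $\sum\log d_y\le\ell(C\cup Y)$.

Both algorithms below partition $Z$ into $Y$ and $A$, where $Y$ can be sorted in $O(z+\ell(Y))$ time. They sort $Y$, merge it into $C$, and insert $A$ by binary search. For an absolute constant $\gamma$, the number of comparisons is at most
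$$\gamma\,\ell(X\setminus A)+\gamma z+|A|\log n,\tag{4}$$
and the sorting time is within a constant factor of (4). In part (b), these statements hold in expectation.

### 5.2 The deterministic algorithm

Put $W=\lfloor w/\log n\rfloor$, and build a balanced binary tree with leaves $Z$. Each node $v$ holds a set $M_v$ of minimal elements among the undeleted leaves below it. Initially, each leaf holds its own element and all other sets are empty.

Call $x\in M_v$ *ready* if $v$ is not the root, $x$ is absent from the parent's set, and no element of the sibling's set is below $x$. Repeat the following until all elements are deleted.

- If some element is ready, choose one at a deepest possible node and add it to the parent's set. If that set reaches size $W$, put its elements in $A$ and delete them from all sets.
- Otherwise, append an element of the root's set to $Y$ and delete it from all sets.

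If nothing is ready at depths greater than $d$, induction from the leaves shows that each $M_v$ at depth $d$ contains all minimal elements below $v$. So a promoted element is minimal below the parent. Deletions preserve minimality. It follows that $Y$ is listed in a linear extension, and that $A$ is a disjoint union of antichains of size $W$.

For each $x\in M_v$, maintain the number of its predecessors in the sibling's set. An element enters and leaves each of $O(\log n)$ sets at most once, at cost $O(W)$ each. Keep the ready elements in one list per depth. The deepest nonempty list moves down only after a deletion, so scanning these lists costs $O(n\log n)$ overall. Preprocessing thus takes $O(nw)$ time.

At least $z/2-|A|$ of the incomparable pairs avoid $A$, so $z\le2\ell(X\setminus A)+2|A|$. Hence (4) is at most
$$3\gamma\,\ell(X\setminus A)+\frac{\log n+2\gamma}{\log W-2}\,\ell(A).$$
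For large $c_0$ the second coefficient is the larger one. Lemma 5 now gives part (a). ∎

### 5.3 Truncated quicksort

For part (b), we truncate the ternary quicksort of [DKMRV].

**Lemma 10.** Given $S\subseteq X$ and an integer $\tau\ge1$, a randomized algorithm discards a set $A\subseteq S$ and outputs a linear extension of $P[S\setminus A]$. Its expected time is $O(|S|(\tau+\log n))$, and every fixed chain $K$ satisfies
$$\mathbb E|A\cap K|\le|S|/\tau.$$

*Proof.* Choose a uniformly random pivot. Split the other elements into those below it, those incomparable to it, and those above it, and recurse. Discard any part reached by taking the incomparable branch $\tau$ times. Output the lower part, the pivot, the incomparable part and the upper part, in that order. By transitivity this is a linear extension.

An element $x$ meets at most $\tau$ incomparable pivots. Suppose it has $j$ predecessors in its current part, and condition on the pivot being one of them. The number that remain with $x$ is at most the number following the pivot in a fixed linear extension of these predecessors. That number is uniform on $\{0,\dots,j-1\}$.

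Such a step therefore reduces the potential $1+\frac12+\dots+\frac1j$ by at least 1 in expectation, and no step increases it. So $x$ meets $O(\log n)$ lower pivots in expectation, and likewise for upper pivots. This proves the time bound.

Let $D_x$ be the number of incomparable pivots that $x$ meets. Let $N_x$ be the size of the incomparable part when $x$ is the pivot, or zero if it never is. Consider splitting a part $U\ni x$ that contains $i$ elements incomparable to $x$. Both $D_x$ and $N_x$ increase by $i/|U|$ in conditional expectation. Hence $\mathbb ED_x=\mathbb EN_x$.

An element counted by $N_x$ for some $x\in K$ enters a part containing no element of $K$. Thus $\sum_{x\in K\cap S}N_x\le|S|$ always. Discarded elements have $D_x=\tau$, and the claim follows. ∎

### 5.4 The randomized algorithm

To gain the term $\log\log w$, we spend more than $w$ probes per element on small random subsets. Put
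$$h=\log w,\qquad T=wh,\qquad J=\lfloor\log h\rfloor,\qquad p_j=\frac{2^j}{2^{J+1}-1}\quad(0\le j\le J).$$
Then $2^{j-1}/h\le p_j\le2^{j+1}/h$.

Assign each element of $Z$ independently to one of $S_0,\dots,S_J$, choosing $S_j$ with probability $p_j$. Apply Lemma 10 to $S_j$ with $\tau=\lceil T/4^j\rceil$. The expected time is
$$O\Bigl(z\sum_jp_j\,(T/4^j+\log n)\Bigr)=O(nw).$$
Let $A$ consist of all discarded elements, and let $Y=Z\setminus A$.

In the sorting phase, sort each nonempty $S_j\setminus A$ by the Fact. By Lemma 5 this costs $O(z+\ell(Y))$. Merge these lists in order of increasing $j$. This costs $O(z)$ in expectation, because the $p_j$ grow geometrically. So (4) applies.

Put $\rho_0=\log n/\log T$. For large $c_0$ we have $\rho_0\ge4\gamma$. We show that the expectation of (4) is at most $(1+O(1/h))\rho_0\ell$, which proves part (b).

**Notation for the analysis.** Partition $Z$ by repeatedly removing a largest antichain, and let $s_x$ be the size of the antichain containing $x$. The set $\{x:s_x\le s\}$ has width at most $s$. By Dilworth's theorem, it is covered by at most $s$ chains.

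Let $q_{j,x}=\Pr[x\in A\mid x\in S_j]$ and $q_x=\sum_jp_jq_{j,x}$. For a chain $K\subseteq Z$, Lemma 10 gives $\sum_{x\in K}p_jq_{j,x}\le p_jz\,4^j/T$. Consequently,
$$\sum_{x:\,s_x\le s}q_{j,x}\le\frac{4^jsz}{T}.\tag{5}$$

Let $B=\{x:s_x\ge\sqrt w\}$, $b=|B|$ and $H=\sum_{x\in B}\log s_x$. By (1), $\ell(B)\ge H-2b$. Moreover, $Z\setminus B$ contains at least $z/2-b$ disjoint incomparable pairs. Lemma 5 gives
$$b=O(\ell/h),\qquad H\le\ell-z/2+3b.\tag{6}$$
Applying (1) to the intersection of $A$ with each antichain of $B$ gives
$$\ell(X\setminus A)\le\ell-\ell(A)\le\ell-\sum_{x\in A\cap B}\log s_x+2b.\tag{7}$$

**Elements outside $B$.** By (5), $\mathbb E|A\setminus B|\le zh/\sqrt w$. Since $\log n\le2\rho_0h$ and $z\le2\ell$, they contribute $O(\rho_0\ell/h)$ to $\mathbb E|A|\log n$.

**Elements of $B$.** Put $u_x=\log(T/s_x)$. Then
$$q_x(\log n-\gamma\log s_x)=(\rho_0-\gamma)\log s_x+\rho_0q_xu_x-(\rho_0-\gamma)(1-q_x)\log s_x.$$
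For $x\in B$ we have $(\rho_0-\gamma)\log s_x\ge\rho_0h/4$. By (6) and (7), the expectation of (4) is therefore at most
$$\gamma\ell+\gamma z+(\rho_0-\gamma)H+\rho_0\Delta+O(\rho_0\ell/h),\tag{8}$$
where
$$\Delta=\sum_{x\in B}q_xu_x-\frac{hg}4,\qquad g=\sum_{x\in B}(1-q_x).$$

**Claim.** $\Delta\le z/8+O(b)$.

*Proof.* Assume $b>0$. For integers $t\ge0$, let $B_t=\{x\in B:u_x\ge t\}$ and $Q_t=\sum_{x\in B_t}q_x$. Then $\sum_{x\in B}q_xu_x\le\sum_tQ_t$.

Put $t_0=\lceil\log(z/b)\rceil$, and consider $t=t_0+r$ with $r\ge0$. By (5) with $s=T/2^t$,
$$\sum_{x\in B_t}q_{j,x}\le4^j2^{-r}b\qquad(0\le j\le J).$$
If $r>3J$, averaging over $j$ gives $Q_t\le2^{-r/3}b$.

Otherwise take $j=\lfloor r/3\rfloor$. Since $1-q_x\ge p_j(1-q_{j,x})$, we get $g\ge p_j(|B_t|-2^{-r/3}b)$, and $Q_t\le|B_t|$. In both cases,
$$Q_{t_0+r}\le2hg\,2^{-\lfloor r/3\rfloor}+2^{-r/3}b.$$
Summed over $r\ge18$, this is at most $\frac3{16}hg+O(b)$. Each of the other $t_0+18$ terms is at most $b$. Hence $\Delta\le b\log(z/b)+O(b)$. Finally, $\log(z/b)\le3+z/(8b)$. ∎

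Substituting the claim and (6) into (8) gives
$$\rho_0\ell+\Bigl(\frac{3\gamma}2-\frac{3\rho_0}8\Bigr)z+O(\rho_0\ell/h).$$
The middle term is nonpositive because $\rho_0\ge4\gamma$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Like [HR], we use disjoint chains, but we interleave them uniformly at random.

Let $r=\lceil w\log w\rceil$. Choose $L$ uniformly. Independently give each element a uniformly random colour from $\{1,\dots,r\}$. Put $x\prec y$ exactly when $x$ and $y$ have the same colour and $x<_Ly$. A linear extension of $P$ is determined by its colour sequence, so $\ell\le n\log r$.

Call an element *exposed* once it has been probed against another element of its colour.

Fix $x$, the order $L$, the algorithm's random bits, and all other colours. Consider the hypothetical run in which $x$ has a new, private colour. Suppose this run probes $x$ against $j$ distinct colours. The real run agrees with it until $x$ is exposed. Hence $x$ is exposed with conditional probability $j/r$.

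If the colour of $x$ is the $i$-th of these $j$ colours to appear, the real run probes $x$ at least $i$ times. If it is none of them, the real run probes $x$ at least $j$ times. The conditional expected number of probes involving $x$ is thus at least $j/2$. Therefore
$$\Pr[x\text{ is exposed}]\le\frac2r\,\mathbb E[\text{number of probes involving }x].$$
Summing over $x$, the expected number of exposed elements is at most $4nw/r\le4n/\log w$.

Now turn the algorithm into an ordinary comparison sort. Choose the colours internally and simulate the algorithm, maintaining the exposed elements in a sorted list by binary insertion. Answer a probe between different colours with "no". Answer a probe within one colour from the sorted list, after inserting any newly exposed elements. This adds at most $\lceil\log n\rceil$ comparisons per exposed element.

Sorting a uniformly random order needs at least $\log n!$ expected comparisons. So the original algorithm makes at least
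$$\log n!-\frac{4n\lceil\log n\rceil}{\log w}=\bigl(1-O(1/\log w)\bigr)\,n\log n$$
expected comparisons. The argument never uses the order in which probes and comparisons occur. ∎

For large $w$, dividing by $n\log r$ gives $R(n,w)\ge\log n/(\log w+\log\log w+O(1))$, as claimed in the introduction.

## References

- [BCK+] J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023; arXiv:2309.16629.
- [BDF] M. Bender, E. Demaine, M. Farach-Colton. Cache-oblivious B-trees. *SIAM J. Comput.* 35 (2005).
- [CFJJM] J. Cardinal, S. Fiorini, G. Joret, R. Jungers, J. I. Munro. Sorting under partial information (without the ellipsoid algorithm). *Combinatorica* 33 (2013).
- [DKMRV] C. Daskalakis, R. Karp, E. Mossel, S. Riesenfeld, E. Verbin. Sorting and selection in posets. *SIAM J. Comput.* 40 (2011).
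- [Fra] A. Frank. On chain and antichain families of a partially ordered set. *J. Combin. Theory B* 29 (1980).
- [Fre] M. Fredman. How good is the information theory bound in sorting? *Theoret. Comput. Sci.* 1 (1976).
- [GGT] A. Goldberg, M. Grigoriadis, R. Tarjan. Use of dynamic trees in a network simplex algorithm for the maximum flow problem. *Math. Programming* 50 (1991).
- [HHIRTT] B. Haeupler, R. Hladík, J. Iacono, V. Rozhoň, R. Tarjan, J. Tětek. Fast and simple sorting using partial information. SODA 2025.
- [HR] I. van der Hoog, D. Rutschmann. Tight bounds for sorting under partial information. FOCS 2024; arXiv:2404.08468.
- [HRR] I. van der Hoog, E. Rotenberg, D. Rutschmann. Simpler optimal sorting from a directed acyclic graph. SOSA 2025.
- [IKR] A. Itai, A. Konheim, M. Rodeh. A sparse table implementation of priority queues. ICALP 1981.
- [Kir] D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM J. Comput.* 12 (1983).
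- [KK] J. Kahn, J. H. Kim. Entropy and sorting. *J. Comput. System Sci.* 51 (1995).
- [KS] J. Kahn, M. Saks. Balancing poset extensions. *Order* 1 (1984).
- [Rut] D. Rutschmann. Sorting under partial information with optimal preprocessing time via unified bound heaps. arXiv:2604.12653 (2026).
- [ST] D. Sleator, R. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.* 26 (1983).
- [Sta] R. Stanley. Two poset polytopes. *Discrete Comput. Geom.* 1 (1986).
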